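\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Ag}{\mathscr{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}[subsubsection]{Theorem}
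\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introth}{Theorem}
\renewcommand{\theintroth}{\Alph{introth}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\title[Good reductions of Shimura varieties as moduli spaces]{Good reductions of Shimura varieties of abelian type as moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a moduli interpretation in mixed characteristic for Shimura varieties of Hodge type, at all odd primes of good reduction. The objects are abelian schemes with a level structure whose tensors are classes of algebraic cycles on the fibers over finite fields. The test schemes may be non-reduced or of characteristic $p$, and no lifting to characteristic zero is part of the definition. We show that every geometric component of a good reduction of abelian type is a coarse moduli space for a problem of the same kind, and we describe the Newton strata, the Ekedahl--Oort strata and the central leaves in these terms. The proofs use the recently established Hodge conjecture for abelian varieties with complex multiplication.
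\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The reduction of a Shimura variety of PEL type is a moduli space: to give a point of it, or a family of points, one writes down an abelian scheme with a polarization and endomorphisms. For Shimura varieties of Hodge type and of abelian type, the integral canonical models of Kisin \cite{Ki10} and Vasiu are obtained from characteristic zero, by taking Zariski closures, normalizations and quotients. By definition, an abelian variety in characteristic $p$ occurs in the special fiber when it is a specialization from the generic fiber. Shen and Zhang \cite{SZ} established the basic properties of the Newton stratification, the Ekedahl--Oort stratification and the central leaves on these special fibers. They point out two obstacles in their introduction. No moduli interpretation in mixed characteristic is known in the Hodge type case, and in the abelian type case there is not even a universal abelian scheme. The purpose of this paper is to supply moduli interpretations in both cases.

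The difficulty is global. A point of the special fiber carries $\ell$-adic and crystalline tensors fixed by Frobenius, and these control its formal neighborhood. But there are in general uncountably many such systems of tensors on a given abelian variety (Remark \ref{rem:uncountable}), and almost none of them comes from the Shimura variety. We show that the right systems are exactly those which are classes of algebraic cycles.

\medskip

Let $(G,X)\hookrightarrow(\GSp(V,\psi),S^\pm)$ be a Shimura datum of Hodge type with reflex field $E$, and let $s=(s_\alpha)$ be a finite family of tensors on $V$ with stabilizer $G$. Let $K\subset G(\A_f)$ be a small level which is hyperspecial outside an even integer $N$ (see \ref{sss:data} for the precise conventions). Put $R=O_E[1/N]$. For a scheme $S$ of finite type over $R$, consider triples $(A,\lambda,\eta)$ consisting of a polarized abelian scheme over $S$ and a $K$-level structure at the primes dividing $N$. The level structure transports $s$ to tensors $\eta(s)$ on the Tate modules of $A$. All closed points of $S$ have finite residue fields. We call the triple \emph{admissible} if, at each of these points,
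\begin{enumerate}
\item the tensors $\eta(s)$ are classes of algebraic cycles with rational coefficients;
\item the remaining $\ell$-adic realizations and the crystalline realization of these cycles define integral $G$-structures, and the Frobenius has the type prescribed by $X$;
\item the infinitesimal deformations given by $A$ respect the crystalline $G$-structure.
\end{enumerate}
The precise conditions are in Definition \ref{def:moduli}. When $S$ is smooth over $R$, the last one says that the cycle classes stay in the Hodge filtration. Let $\M_K(S)$ be the set of isomorphism classes of admissible triples. Each element $\xi$ of the finite set $\ker^1(\Q,G)$ of everywhere locally trivial $G$-torsors gives a twisted datum $(G_\xi,X_\xi)$. Our first result is the following (cf. Theorem \ref{thm:main} and Corollary \ref{cor:onepoint}).

\begin{introth}\label{A}
\begin{enumerate}
\item The functor $\M_K$ is represented by the smooth $R$-scheme
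\[\coprod_{\xi\in\ker^1(\Q,G)}\ES_K(G_\xi,X_\xi),\]
where $\ES_K(G_\xi,X_\xi)$ is the integral canonical model.
\item If $S$ is integral, a triple over $S$ which satisfies the three conditions at one closed point satisfies them at all closed points.
\end{enumerate}
\end{introth}

For PEL data of type A or C, the first statement is the theorem of Kottwitz \cite[\S8]{Ko}, in which the same disjoint union appears. In characteristic zero, Shimura varieties of abelian type with rational weight are moduli varieties of abelian motives, by Milne \cite{Mi94}. In mixed characteristic there are descriptions of other kinds. The models are characterized by their formal neighborhoods and by mapping properties (\cite{IKY}, \cite{MY}). They are fiber products involving Igusa stacks, which are themselves built from the Shimura variety (\cite{DvHKZ}). Local moduli problems were found by Kim \cite{Kim} and Howard--Pappas \cite{HP}.

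The idea that algebraic cycles should single out the points modulo $p$ goes back to Langlands and Rapoport \cite{LR}. It was developed by Milne \cite{Mi09}, conditionally on conjectures about algebraic cycles. These conjectures now follow from the Hodge conjecture for CM abelian varieties, proved in \cite{OA1}, and Milne \cite{Mi26} has indicated that this opens the way to a motivic proof of the Langlands--Rapoport conjecture. Theorem \ref{A} belongs to this line of thought. Its content is that algebraicity and the local conditions at the finite places are \emph{sufficient}, and that they describe the scheme and not only its set of points.

\medskip

In the abelian type case we allow the level subgroup to be compact modulo the center. The admissible triples then have central automorphisms and form a stack (cf. Theorem \ref{thm:abelian}).

\begin{introth}\label{B}
Let $(H,Y)$ be a Shimura datum of abelian type, let $p>2$, and let $U=U_pU^p\subset H(\A_f)$ with $U_p$ hyperspecial and $U^p$ sufficiently small. Every connected component of $\ES_U(H,Y)\otimes W(\overline{\F}_p)$ is the coarse moduli space of a connected component of the stack $\M_K\otimes W(\overline{\F}_p)$, for a suitable datum $(G,X)$ of Hodge type and a suitable level $K$. The stack is a gerbe over it, banded by a subgroup of the center of $G(\Q)$.
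\end{introth}

So the missing abelian scheme exists on a gerbe. This applies for instance to all quaternionic and orthogonal Shimura varieties.

\medskip

Finally we turn to the stratifications. Fix an odd prime $p\nmid N$ and a homomorphism $R\to\F=\overline{\F}_p$. For $[b]\in B(G_{\Q_p})$, let $P_b$ be the set of isogeny classes of polarized abelian varieties over $\F$ with algebraic tensors which are isomorphic to $(V,s)$ away from $p$ and whose isocrystal is given by $b$. For $\phi\in P_b$ let $I_\phi$ be its group of self-quasi-isogenies. Let $X_{\sigma\mu}(b)$ be the affine Deligne--Lusztig set. We have the following (cf. Theorem \ref{thm:strata}).

\begin{introth}\label{C}
The Newton stratum of $\M_K(\F)$ attached to $[b]\in B(G,\mu)$ is
\[\coprod_{\phi\in P_b}I_\phi(\Q)\backslash\big(X_{\sigma\mu}(b)\times G(\A_f^p)/K^p\big),\]
where $I_\phi(\Q)$ acts through its natural realizations. The Ekedahl--Oort strata and the central leaves are cut out by conditions on the first factor. The set $P_b$ and the groups $I_\phi$ depend only on $[b]$ and on $(V,s)\otimes\A_f$, and not on $X$.
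\end{introth}

That an individual isogeny class has this shape is due to Kisin \cite{Ki17}. What Theorem \ref{C} adds is the intrinsic description of the set of all isogeny classes.

\medskip

Here is the idea of the proof of Theorem \ref{A}. Start with an admissible triple over $\F$. Since its tensors are algebraic, its automorphisms form an algebraic group over $\Q$ of the same rank as $G$. Following the method of \cite[\S2.2]{Ki17}, a maximal torus of this group gives a CM lifting of an isogenous abelian variety. In \cite{Ki17} the tensors are known in advance to come from the Shimura variety. Here we show by a dimension count that they lift to Hodge classes. We then check, place by place, that the Betti homology of the lifting is an everywhere locally trivial form of $(V,s)$. At the real place this is forced by the polarization, as in \cite[\S4]{Ko}. Kisin's uniformization of isogeny classes leads back from the CM point to the given triple. To pass from points to families we use deformation theory and the fact that an algebraic class is determined by any one of its $\ell$-adic realizations. For Theorem \ref{B} we enlarge the center of a Hodge type cover until all the twisting operations in the construction of the canonical model become Hecke operators.

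We should be clear about the scope. All three theorems depend on the main theorem of the preprint \cite{OA1}, which we use as a black box (Theorem \ref{thm:CM}). The prime $2$ is excluded. Theorem \ref{B} describes one geometric component at a time. The algebraic cycles live on the closed fibers only, and nothing is claimed about the Hodge conjecture on the generic fiber.

\medskip

The paper is organized as follows. Section 1 contains the facts we need on algebraic tensors and their deformations. In Section 2 we recall the integral models of Hodge type. The moduli problem is defined in Section 3. In Section 4 we show that each of its points over $\F$ lies on a Shimura variety, and in Section 5 we prove representability. Section 6 treats the abelian type case, and Section 7 the stratifications and two examples.

\section{Abelian varieties with algebraic tensors}

Throughout, $p$ is an odd prime, $\F$ is an algebraic closure of $\F_p$, $W=W(\F)$, $L=W[1/p]$, and $\sigma$ is the Frobenius of $L$. For an abelian variety $A$ over $\F$ we write $\D(A)$ for its contravariant Dieudonn\'e module. By a \emph{tensor} on a vector space $M$ we mean an element of $M^{\otimes n}\otimes M^{\vee\otimes n}=\End(M^{\otimes n})$ for some $n$. Tensors on $M$ and on $M^\vee$ are the same thing.

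\subsection{Algebraic tensors}

\begin{theorem}[\cite{OA1}]\label{thm:CM}
Every rational Hodge class on a complex abelian variety with complex multiplication is a $\Q$-linear combination of classes of algebraic cycles.
\end{theorem}

For an abelian variety $A$ over $\F$, let $\cZ^n(A)$ be the endomorphism algebra of $h_1(A)^{\otimes n}$ in the category of motives modulo numerical equivalence. This is a finite dimensional $\Q$-algebra, functorial for quasi-isogenies. We call its elements \emph{algebraic tensors}.

\begin{proposition}\label{prop:D}
Numerical equivalence on abelian varieties over $\F$ agrees with $\ell$-adic homological equivalence for each $\ell\neq p$, and with crystalline homological equivalence. Thus an algebraic tensor $z$ has realizations $z_\ell$ on $V_\ell A$ and $z_\cris$ on $\D(A)[1/p]$. Moreover the map
\[\cZ^n(A)\otimes\Q_\ell\longrightarrow\End\big((V_\ell A)^{\otimes n}\big)\]
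is injective for each $\ell\ne p$.
\end{proposition}

\begin{proof}
By \cite[Theorem 7.1]{Mi99}, Theorem \ref{thm:CM} implies the Tate conjecture for abelian varieties over finite fields. Frobenius acts semisimply on their cohomology. By \cite[Theorem 2.9]{Ta94}, numerical and $\ell$-adic equivalence agree, and the cycle map identifies the numerical classes, tensored with $\Q_\ell$, with the Tate classes.

By \cite{KM}, the eigenvalue $1$ of a sufficiently divisible power of Frobenius has the same multiplicity in the suitably twisted crystalline and $\ell$-adic cohomology. So the $L$-span of the crystalline cycle classes has dimension at most the rank of the group of numerical classes. This span surjects onto the numerical classes tensored with $L$, hence maps isomorphically to them.
\end{proof}

In particular, an algebraic tensor is determined by any one of its $\ell$-adic realizations.

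\subsubsection{}\label{sss:sp} Let $B$ be an abelian scheme over the ring of integers of a finite extension $L'$ of $L$, and fix an embedding $\overline L\hookrightarrow\C$. If a tensor $t$ on $H_1(B_\C,\Q)$ is the class of an algebraic cycle, then it is the class of a cycle defined over $\overline L$. Specializing this cycle gives an algebraic tensor $\mathrm{sp}(t)$ on $B_\F$. For $\ell\neq p$ its $\ell$-adic realization is that of $t$. Its crystalline realization corresponds to the de Rham realization of $t$, and also to the $p$-adic realization of $t$ under the crystalline comparison isomorphism (\cite{Bl}).

\subsection{Deformations}\label{ss:def}

Let $\cG\subset\GL(\Lambda)$ be a connected reductive group over $\Z_p$ whose generic fiber $G$ is the stabilizer of a family $s$ of tensors on $\Lambda[1/p]$. Let $\mu$ be a cocharacter of $\cG_W$ with weights $0$ and $1$ on $\Lambda^\vee_W$.

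\begin{definition}\label{def:type}
Let $A$ be an abelian variety over $\F$, and let $z$ be a family of tensors on $\D(A)[1/p]$. We say that $(\D(A),z)$ is \emph{of type $\mu$} if there is an isomorphism $\Lambda^\vee_W\cong\D(A)$ which takes $s$ to $z$, and under which the Frobenius is $b\sigma$ with $b\in\cG(W)\,\sigma(\mu)(p)\,\cG(W)$.
\end{definition}

In this situation the Hodge filtration of $\D(A)/p$ lifts to the weight one space of a $\cG(W)$-conjugate $\mu_0$ of $\mu$. Faltings' construction identifies the deformation space $\Def(A[p^\infty])$ with the completion at the identity of the unipotent subgroup of $\GL(\D(A))$ opposite to $\mu_0$. The origin is the lifting defined by $\mu_0$. Intersecting this unipotent group with $\cG_W$ gives a formally smooth closed formal subscheme
\[\Def(A,z)\subset\Def(A[p^\infty]),\]
over which $z$ extends to horizontal sections of $\Fil^0$. It depends only on $A[p^\infty]$ and $z$. For all this see \cite[\S7]{Fa}, \cite[\S4]{Mo}, \cite[\S1.5]{Ki10} and \cite[Theorem 3.6]{Kim}. The following lemma makes the meaning of $\Def(A,z)$ explicit on smooth bases.

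\begin{lemma}\label{lem:fil}
A deformation of $A[p^\infty]$ over $W[[t_1,\dots,t_r]]$ lies in $\Def(A,z)$ if and only if the horizontal extension of $z$ over $L[[t_1,\dots,t_r]]$ lies in $\Fil^0$.
\end{lemma}

\begin{proof}
We have just recalled that the condition is necessary. Suppose that it holds. The filtration at $t=0$ is split by a cocharacter of $G_L$, by \cite[Lemma 1.4.5]{Ki10}. Since flag varieties are proper, it is split by a cocharacter of $\cG_W$, which we may take as $\mu_0$. So the $W$-point $t=0$ lies in $\Def(A,z)$.

Complete the generic fiber of $\Def(A[p^\infty])$ at this point. By the period map, the result is the completion of a Grassmannian. The locus where $z$ lies in $\Fil^0$ is a closed formal subscheme of it. Its tangent vectors are the endomorphisms $u$ of weight $-1$ for $\mu_0$ with $u\cdot z=0$, that is, the elements of weight $-1$ in $\Lie G_L$. Thus this locus contains the completion of $\Def(A,z)$, which is smooth, and has the same tangent space. The two are therefore equal. Hence the ideal of $\Def(A,z)$ maps to zero in $L[[t]]$, and so in $W[[t]]$.
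\end{proof}

\section{Good reductions of Shimura varieties of Hodge type}

\subsection{The data}

\subsubsection{}\label{sss:data} Let $(G,X)\hookrightarrow(\GSp(V,\psi),S^\pm)$ be a datum of Hodge type with reflex field $E\subset\C$. By Zarhin's trick we may assume that $V$ contains a self-dual lattice $V_\Z$. The group $G$ is reductive and contains the scalars, so it is the stabilizer of a finite family of tensors $s=(s_\alpha)$. We include in this family the tensor $s_0=\psi\otimes\psi^{-1}$, whose stabilizer is $\GSp(V,\psi)$.

Let $N\geq4$ be an even integer such that the closure $\cG$ of $G$ in $\GL(V_{\Z[1/N]})$ is reductive. Put $\Q_N=\prod_{\ell\mid N}\Q_\ell$ and $R=O_E[1/N]$. The field $E$ is unramified outside $N$. We consider levels
\[K=K_N\times\prod_{\ell\nmid N}\cG(\Z_\ell),\]
where $K_N\subset G(\Q_N)$ is compact open, preserves $V_\Z$ and acts trivially on $V_\Z/N$. If a hyperspecial subgroup at an odd prime $p$ is given, these choices can be made so that $p\nmid N$ and $\cG(\Z_p)$ is the given subgroup (\cite[Lemma 2.3.1]{Ki10}, \cite[\S1.1]{SZ}).

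We normalize the Hodge cocharacter $\mu$ to have weight $1$ on $\Fil^1V_\C^\vee$ and weight $0$ on the complementary Hodge component. A homomorphism $R\to\F$ lifts uniquely to $R\to W$. So it determines a conjugacy class of cocharacters of $\cG_W$, which we again denote by $\mu$. Given $R\to\F$, embeddings $\overline L\hookrightarrow\C$ are always chosen to be the identity on $E$.

\subsubsection{}\label{sss:forms} The finite set $\ker^1(\Q,G)$ classifies the pairs $(V_\xi,s_\xi)$ over $\Q$ which are isomorphic to $(V,s)$ over every completion of $\Q$. By Lang's theorem the local isomorphisms can be taken integral at almost all primes. We fix an isomorphism over $\A_f$ for each $\xi$, and use it to transport $V_\Z$ and $K$. Let $G_\xi$ be the stabilizer of $s_\xi$. An isomorphism over $\R$ transports $X$ to a conjugacy class $X_\xi$, which does not depend on the isomorphism. The tensor $s_{\xi,0}$ determines a line of symplectic forms on $V_\xi$, and one of them is perfect on the lattice. Thus $(G_\xi,X_\xi)$ is a datum as in \ref{sss:data}, with the same $E$, $N$ and $K$. Put
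\[\Sh=\coprod_{\xi\in\ker^1(\Q,G)}\Sh_K(G_\xi,X_\xi).\]
Unwinding the double cosets, we see that $\Sh(\C)$ is the set of isomorphism classes of triples $(B,t,\varepsilon)$, where
\begin{enumerate}
\item $B$ is a complex abelian variety up to isogeny, and $t=(t_\alpha)$ is a family of tensors on $H_1(B,\Q)$;
\item there is an isomorphism $(V_\R,s)\cong(H_1(B,\R),t)$ under which the Hodge structure of $B$ belongs to $X$;
\item $\varepsilon$ is a $K$-orbit of isomorphisms $(V\otimes\A_f,s)\cong(H_1(B,\A_f),t)$.
\end{enumerate}
The index $\xi$ is the class of $(H_1(B,\Q),t)$.

\subsection{Integral models}

\subsubsection{}\label{sss:triples} Let $S$ be a locally noetherian $R$-scheme, and let $K'$ be a compact subgroup of $\GSp(V,\psi)(\Q_N)$ which preserves $V_\Z$ and acts trivially on $V_\Z/N$. A \emph{triple of level $K'$} over $S$ consists of
\begin{itemize}
\item an abelian scheme $A/S$, up to isogenies of degree invertible in $\Z[1/N]$;
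\item a polarization $\lambda$ of degree invertible in $\Z[1/N]$, up to a locally constant factor in $\Z[1/N]^\times$;
\item on each connected component of $S$, with geometric base point $x$, a $\pi_1(S,x)$-stable $K'$-orbit $\eta$ of symplectic similitudes $V\otimes\Q_N\cong\prod_{\ell\mid N}V_\ell A_x$.
\end{itemize}
Triples have no nontrivial automorphisms. If $K'$ is open, they are classified by a Siegel modular scheme $\Ag_{K'}$, smooth over $R$. By a \emph{triple}, without further specification, we mean a triple of level $K_N$.

Let $\ES=\coprod_\xi\ES_K(G_\xi,X_\xi)$ be the normalization of $\Ag_{K'}$ in $\Sh$, for any open $K'\supset K_N$. It is finite over $\Ag_{K'}$. Its localization at each prime of $R$ is the integral canonical model of \cite[Theorem 2.3.8]{Ki10}. In particular it is smooth over $R$. The maps $\ES\to\Ag_{K'}$ for varying $K'$ define a triple over $\ES$, whose fiber at $x$ we denote by $(A_x,\lambda_x,\eta_x)$.

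\begin{theorem}[Kisin]\label{thm:kisin}
Let $x\in\ES(\F)$.
\begin{enumerate}
\item There are tensors $s_{\ell,x}$ on $V_\ell A_x$ for $\ell\ne p$, and $s_{\cris,x}$ on $\D(A_x)[1/p]$, which are the realizations of the Hodge tensors at any lifting of $x$ to $\Sh(\overline L)$. The pair $(\D(A_x),s_{\cris,x})$ is of type $\mu$.
\item The completion of $\ES_W$ at $x$ maps isomorphically onto $\Def(A_x,s_{\cris,x})$.
\item Let $f:A_x\to A$ be a $p$-power quasi-isogeny such that $(\D(A),f_*s_{\cris,x})$ is of type $\mu$. Then there is a point of $\ES(\F)$ whose triple is $A$, with the polarization and the level structure induced by $f$.
\item There are a special point of $\Sh(\overline L)$ with reduction $y$, and a quasi-isogeny $A_x\to A_y$ which respects all the tensors in \textup{(1)}.
\end{enumerate}
\end{theorem}

For (1) and (2) see \cite[Proposition 2.3.5]{Ki10} and \cite[1.3.9, 1.4.1]{Ki17}. Statement (3) is \cite[Proposition 1.4.4]{Ki17}, and (4) is \cite[Theorem 2.2.3]{Ki17}.

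\begin{corollary}\label{cor:alg}
For $x\in\ES(\F)$ there is a unique family $z_x$ of algebraic tensors on $A_x$ with realizations $s_{\ell,x}$ for all $\ell\ne p$ and $s_{\cris,x}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:kisin} (4) we may assume that $x$ is the reduction of a special point. Apply Theorem \ref{thm:CM} and \ref{sss:sp}. Uniqueness follows from Proposition \ref{prop:D}.
\end{proof}

This corollary is not new: the algebraicity of specialized Hodge classes is proved in general in \cite{OA2}. Our concern is the converse.

\section{The moduli problem}

\subsection{Admissible triples}

Let $S$ be a scheme of finite type over $R$. By a \emph{finite point} of $S$ we mean a morphism $x:\Spec\F\to S$, for some prime $p\nmid N$. It induces $R\to\F$, and hence a conjugacy class $\mu$ as in \ref{sss:data}. We apply \ref{ss:def} with $\Lambda=V_{\Z_p}$.

\begin{definition}\label{def:moduli}
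A triple $(A,\lambda,\eta)$ over $S$ is \emph{admissible at} a finite point $x$ of characteristic $p$ if the following conditions hold.
\begin{enumerate}
\item[(M1)] There is a family $z=(z_\alpha)$ of algebraic tensors on $A_x$ whose $\ell$-adic realization is $\eta(s)$ for every $\ell\mid N$.
\item[(M2)] For every $\ell\nmid Np$ there is an isomorphism $V_{\Z_\ell}\cong T_\ell A_x$ taking $s$ to $z_\ell$, and the pair $(\D(A_x),z_\cris)$ is of type $\mu$.
\item[(M3)] For every Artinian local ring $C$ with residue field $\F$ and every morphism $\Spec C\to S$ extending $x$, the deformation $A_C[p^\infty]$ lies in $\Def(A_x,z_\cris)$.
\end{enumerate}
The triple is \emph{admissible} if it is admissible at every finite point. We write $\M_K(S)$ for the set of isomorphism classes of admissible triples over $S$.
\end{definition}

The family $z$ is unique by Proposition \ref{prop:D}, so admissibility is a property of a triple. It is stable under base change. We define $\M_K(\F)$ and $\M_K(C)$ by the same conditions. For $\M_K(\F)$ only (M1) and (M2) matter. If $S$ is smooth over $R$, then (M3) is the condition of Lemma \ref{lem:fil} on the completion of $S_W$ at $x$.

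\begin{remark}\label{rem:uncountable}
One cannot replace algebraic tensors by systems of Frobenius invariant tensors. Take $G=\GL_2$ acting diagonally on two copies of its standard representation, and take for $A$ the square of an ordinary elliptic curve with endomorphism algebra $F$. Conjugate the $\ell$-adic tensors by $(1,u)$, where $u\in F\otimes\Q_\ell$ has norm one, and leave the others unchanged. This gives uncountably many Frobenius invariant systems with the same local invariants, while $\ES(\F)$ is countable.
\end{remark}

\subsection{The map from the integral model}

\begin{proposition}\label{prop:inj}
The triple over $\ES$ is admissible. For each homomorphism $R\to\F$, the resulting map $\ES(\F)\to\M_K(\F)$ is injective.
\end{proposition}

\begin{proof}
Condition (M1) is Corollary \ref{cor:alg}. The $\ell$-adic part of (M2) is seen on a lifting to characteristic zero. The crystalline part of (M2), and (M3), follow from Theorem \ref{thm:kisin} (1) and (2).

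Suppose that the triples at $x,x'\in\ES(\F)$ are isomorphic. The isomorphism matches the $\ell$-adic realizations of $z_x$ and $z_{x'}$ for $\ell\mid N$. So it matches $z_x$ with $z_{x'}$, and therefore $s_{\cris,x}$ with $s_{\cris,x'}$. By Theorem \ref{thm:kisin} (2) there are liftings $\tilde x,\tilde x'\in\ES(W)$ which give the same deformation of the $p$-divisible group. By the Serre--Tate theorem and Grothendieck's existence theorem, the isomorphism of triples lifts to $W$.

Now extend scalars to $\C$ and use \ref{sss:forms}. The isomorphism matches the Hodge tensors $t$ at $\tilde x$ and $\tilde x'$, because it matches their $\ell$-adic realizations for $\ell\mid N$. It matches the components of $\varepsilon$ at the primes dividing $N$. At a prime $\ell\nmid N$, including $p$, the component of $\varepsilon$ is the set of all isomorphisms $V_{\Z_\ell}\cong T_\ell A$ taking $s$ to $t$, so it is matched as well. Hence $\tilde x$ and $\tilde x'$ give the same point of $\Sh(\C)$, and $x=x'$.
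\end{proof}

\section{Lifting admissible triples}

In this section we prove that $\ES(\F)\to\M_K(\F)$ is surjective.

\subsection{Local preparations}

We need two facts at $p$ and one at infinity.

\begin{lemma}[{\cite[Lemma 2.2.2]{Ki17}, \cite[Corollary 1.1.17]{KMPS}}]\label{lem:torus}
Let $G$ be an unramified reductive group over $\Q_p$, let $\mu$ be minuscule, and let $[b]\in B(G,\mu)$. Every maximal torus $T$ of the $\sigma$-centralizer $J_b$ has a cocharacter $\mu_T$ over $\overline\Q_p$ which is conjugate to $\mu$ in $G$, and whose Galois average is the Newton cocharacter $\nu_b$.
\end{lemma}

\begin{lemma}[{\cite{Wi}; see also \cite[Proposition 1.20]{RZ}}]\label{lem:wint}
Let $G$ be a connected reductive group over $\Q_p$. Let $b\in G(L)$, and let $\mu'$ be a cocharacter of $G$ over a finite extension of $L$, such that $(b,\mu')$ is weakly admissible. If $\kappa_G(b)$ is the class of $\mu'$ in the Galois coinvariants of $\pi_1(G)$, then the fiber functor on $\mathrm{Rep}_{\Q_p}(G)$ given by the associated crystalline representations is isomorphic to the standard one.
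\end{lemma}

\begin{lemma}\label{lem:real}
Let $h\in X$. Let $B$ be a complex abelian variety with a family $t$ of tensors on $H_1(B,\Q)$, such that $t_0=\psi'\otimes\psi'^{-1}$ for a polarization $\psi'$. Suppose that some isomorphism $f:V_\C\to H_1(B,\C)$ takes $s$ to $t$, and takes the Hodge decomposition of $h$ to that of $B$. Then there is such an isomorphism which is defined over $\R$.
\end{lemma}

\begin{proof}
Let $h'$ be the Hodge structure of $B$. Choose the signs of $\psi$ and $\psi'$ so that the Hermitian forms
\[\langle x,y\rangle=\psi(x,h(i)\bar y),\qquad\langle x,y\rangle'=\psi'(x,h'(i)\bar y)\]
are positive definite. Since $f$ takes $s_0$ to $t_0$, we may multiply $f$ by a scalar and assume that $f^*\psi'=\psi$. The complex conjugate $\bar f$ has all the properties of $f$. Hence $a=\bar f^{-1}f$ lies in the centralizer of $h$ in $G(\C)$, and $\bar a=a^{-1}$. We have
\[\langle fx,fy\rangle'=\psi'(fx,\bar fh(i)\bar y)=\psi(ax,h(i)\bar y)=\langle ax,y\rangle.\]
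So $a$ is diagonalizable with positive real eigenvalues. Its positive square root $c$ lies in the Zariski closure of the group generated by $a$, and therefore in the centralizer of $h$ in $G(\C)$. Also $\bar c=c^{-1}$. The conjugate of $fc^{-1}$ is $\bar fc=fa^{-1}c=fc^{-1}$. Thus $fc^{-1}$ is the required isomorphism.
\end{proof}

\subsection{Construction of a special point}\label{ss:special}

Fix $R\to\F$ and $(A,\lambda,\eta)\in\M_K(\F)$, and let $z$ be the algebraic tensors on $A$. Use (M2) to identify $\D(A)$ with $V_W^\vee$, with Frobenius $b\sigma$. Then $[b]\in B(G,\sigma\mu)=B(G,\mu)$.

\subsubsection{The torus} Consider the group of units of $\End(A)\otimes\Q$ as an algebraic group over $\Q$. It acts algebraically on $\cZ^n(A)$, with $g$ acting as conjugation by $g^{\otimes n}$. Let $I$ be the stabilizer of $z$. It is defined over $\Q$ because the tensors are algebraic.

Let $\pi$ be the Frobenius of a model of $A$ over a sufficiently large finite field, and let $\ell\mid N$. Then $\pi$ fixes $z$, so it is a semisimple element of $G(\Q_\ell)$. By Tate's theorem \cite{Ta66} and Proposition \ref{prop:D}, the group $I_{\Q_\ell}$ is the centralizer of $\pi$ in $G_{\Q_\ell}$. Hence $I$ is reductive of the same absolute rank as $G$.

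Choose a maximal torus $T\subset I$. It acts faithfully on the isocrystal of $A$ and fixes $z_\cris$. So $T_{\Q_p}$ is a subtorus of $J_b$, and it is maximal for reasons of dimension. Let $\mu_T$ be as in Lemma \ref{lem:torus}. It is defined over a finite extension $L'$ of $L$, and it defines a filtration on $\D(A)\otimes_WL'$.

\subsubsection{The lifting} This filtered isocrystal is weakly admissible. Indeed, let $D'$ be a $T$-stable sub-isocrystal. Then $T$ acts on $\det D'$ through a character $\chi$ defined over $\Q_p$. Therefore the Hodge and Newton numbers satisfy
\[t_H(D')=\langle\chi,\mu_T\rangle=\langle\chi,\nu_b\rangle=t_N(D').\]
This applies to every step of the Harder--Narasimhan filtration, which is therefore trivial.

By \cite{CF} and \cite[Corollary 2.2.6]{Ki06}, the filtered isocrystal comes from a $p$-divisible group over $O_{L'}$. The Serre--Tate theorem gives a formal abelian scheme over $O_{L'}$ whose special fiber is related to $A$ by a $p$-power isogeny. The filtration is isotropic for $\lambda$ and stable under $T$. Hence a multiple of $\lambda$ lifts, and so does a multiple of each element of $T(\Q)$. We obtain a polarized abelian scheme $B$ over $O_{L'}$ on which $T$ acts by quasi-isogenies. We use the isogeny to identify the algebraic tensors on $B_\F$ and on $A$. Fix an embedding $\overline L\hookrightarrow\C$.

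\begin{proposition}\label{prop:hodge}
There is a family $t$ of Hodge tensors on $H_1(B_\C,\Q)$ with $\mathrm{sp}(t)=z$. The pair $(B_\C,t)$ satisfies condition \textup{(2)} of \ref{sss:forms}, and $(H_1(B_\C,\Q_p),t)$ is isomorphic to $(V_{\Q_p},s)$.
\end{proposition}

\begin{proof}
Put $V'=H_1(B_\C,\Q)$. The torus $T$ acts on $V'$, and $T_\C$ preserves the Hodge decomposition. By construction, $\mu_T$ has weight $1$ on $\Fil^1H^1_{\mathrm{dR}}(B_\C)=H^{1,0}$ and weight $0$ on the quotient by it, hence on $H^{0,1}$. So $\mu_T$ is the Hodge cocharacter of $B_\C$, and the Mumford--Tate group of $B_\C$ is contained in $T$. Thus $B_\C$ has complex multiplication, and every $T$-invariant tensor on $V'$ is a Hodge class.

By Theorem \ref{thm:CM} and \ref{sss:sp} we get a $\Q$-linear map
\[\mathrm{sp}:\End(V'^{\otimes n})^T\longrightarrow\cZ^n(A)^T.\]
It is injective, since it is compatible with $\ell$-adic realizations. On the other hand, Proposition \ref{prop:D} gives an injection
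\[\cZ^n(A)^T\otimes\Q_\ell\hookrightarrow\End\big((V_\ell A)^{\otimes n}\big)^T=\End(V'^{\otimes n})^T\otimes\Q_\ell.\]
Comparing dimensions, we see that $\mathrm{sp}$ is bijective. As $T$ fixes $z$, we obtain $t$. The tensor $t_0$ is the one attached to the polarization of $B$, because this is true of its $\ell$-adic realization for $\ell\mid N$.

Consider the isomorphism
\[V_\C^\vee=\D(A)\otimes_W\C\cong H^1_{\mathrm{dR}}(B_\C)=V_\C'^\vee.\]
It takes $s$ to $t$. The Hodge decomposition on the right corresponds to $\mu_T$, which is conjugate under $G(\C)$ to the Hodge cocharacter of a point of $X$. Lemma \ref{lem:real} now gives condition (2) of \ref{sss:forms}.

Finally, the pair $(b,\mu_T)$ is weakly admissible, since it is so on the faithful representation $V^\vee$. The associated fiber functor takes $V^\vee$ to $H^1(B_\C,\Q_p)$ and, by \ref{sss:sp}, takes $s$ to $t$. Since $[b]\in B(G,\mu)$ and $\mu_T$ is conjugate to $\mu$, Lemma \ref{lem:wint} gives the last assertion.
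\end{proof}

\subsection{Points over Artinian rings}

\begin{theorem}\label{thm:points}
Let $C$ be an Artinian local $R$-algebra with residue field $\F$. Then $\ES(C)\to\M_K(C)$ is bijective.
\end{theorem}

\begin{proof}
Suppose first that $C=\F$. By Proposition \ref{prop:inj} it remains to prove surjectivity. Given $(A,\lambda,\eta)$, construct $(B,t)$ as in \ref{ss:special}. Define a level structure $\varepsilon$ on $(B_\C,t)$ as follows. At the primes dividing $N$ take $\eta$. At the primes $\ell\nmid Np$ take the isomorphisms in (M2). At $p$ take any isomorphism given by Proposition \ref{prop:hodge}. Then $(B_\C,t,\varepsilon)$ is a point of $\Sh(\C)$. It is special, so it is defined over $\overline E$, and we may view it as a point $\tilde y\in\Sh(\overline L)$.

The abelian variety at $\tilde y$ is isogenous to $B_{\overline L}$, so it has good reduction. As $\ES$ is finite over $\Ag_{K'}$, the point $\tilde y$ has a reduction $y\in\ES(\F)$. By the choice of $\varepsilon$ there is a $p$-power quasi-isogeny $f:A_y\to A$ which takes $\eta_y$ to $\eta$ and respects the polarizations up to a scalar. By Proposition \ref{prop:D} it takes $z_y$ to $z$, and hence $s_{\cris,y}$ to $z_\cris$. The pair $(\D(A),z_\cris)$ is of type $\mu$. So Theorem \ref{thm:kisin} (3) gives a point $x\in\ES(\F)$ with triple $(A,\lambda,\eta)$.

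Now let $C$ be arbitrary. By the Serre--Tate theorem, a deformation of the triple at $x$ to $C$ is determined by its $p$-divisible group. It is admissible exactly when this $p$-divisible group lies in $\Def(A_x,s_{\cris,x})$. We conclude by Theorem \ref{thm:kisin} (2).
\end{proof}

\section{Representability}

\subsection{The main theorem}

The next lemma recovers, for our union of Shimura varieties, a theorem of Xu \cite{Xu}.

\begin{lemma}\label{lem:closed}
If the open subgroup $K'\supset K_N$ is small enough, then $\ES\to\Ag_{K'}$ is a closed immersion.
\end{lemma}

\begin{proof}
The morphism is finite, and it is unramified by Theorem \ref{thm:kisin} (2). The closed subschemes $\ES\times_{\Ag_{K'}}\ES$ of the noetherian scheme $\ES\times_R\ES$ decrease with $K'$, so they are constant for $K'$ small. Let $(x,x')$ be a finite point of this constant subscheme. For every small $K'$ the triples of level $K'$ at $x$ and $x'$ are isomorphic. The isomorphism is unique, hence independent of $K'$. Since $K_N$ is the intersection of the groups $K'$, it is an isomorphism of triples of level $K_N$. So $x=x'$ by Proposition \ref{prop:inj}.

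The diagonal is open in $\ES\times_{\Ag_{K'}}\ES$, and we have shown that its complement has no finite point. A nonempty scheme of finite type over $\Z$ has a finite point, so the complement is empty. Thus $\ES\to\Ag_{K'}$ is a finite monomorphism, that is, a closed immersion.
\end{proof}

\begin{theorem}\label{thm:main}
For every scheme $S$ of finite type over $R$, the map $\ES(S)\to\M_K(S)$ is bijective.
\end{theorem}

\begin{proof}
Take $K'$ as in Lemma \ref{lem:closed}. The composite $\ES(S)\to\M_K(S)\to\Ag_{K'}(S)$ is injective, which proves injectivity.

Let $(A,\lambda,\eta)\in\M_K(S)$, and let $f:S\to\Ag_{K'}$ be the associated morphism. Let $\mathcal J\subset O_S$ be the ideal generated by the pullback of the ideal of $\ES$. Let $x$ be a finite point of $S$, and let $\widehat O_x$ be the completion of the strict henselization of $S$ at $x$. By Theorem \ref{thm:points}, the restriction of $f$ to each Artinian quotient of $\widehat O_x$ factors through $\ES$. So $\mathcal J\widehat O_x=0$. By faithful flatness the stalk of $\mathcal J$ vanishes at every closed point. Hence $\mathcal J=0$, and $f$ factors through a morphism $g:S\to\ES$.

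The pullback under $g$ of the triple over $\ES$ has the form $(A,\lambda,\eta')$, where $\eta'$ and $\eta$ generate the same $K'$-orbit. For a finite point $x$, the point $g(x)$ is the one given by Theorem \ref{thm:points}, because the two have the same image in $\Ag_{K'}$. Isomorphisms of triples of level $K'$ are unique, so $\eta'=\eta$ at $x$. Every connected component of $S$ has a finite point, and a level structure is determined by its value at one base point in each component. Hence $\eta'=\eta$.
\end{proof}

\begin{corollary}\label{cor:onepoint}
Let $S$ be an integral scheme of finite type over $R$. A triple over $S$ which is admissible at one finite point is admissible. In particular its tensors are algebraic at every finite point.
\end{corollary}

\begin{proof}
Keep the notation of the preceding proof. The stalk of $\mathcal J$ vanishes at the given point. Since $S$ is integral, $\mathcal J=0$. The level structures $\eta$ and $\eta'$ agree at that point, hence everywhere. So the triple is pulled back from $\ES$.
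\end{proof}

\section{Shimura varieties of abelian type}

\subsection{Levels which are compact modulo the center}\label{ss:stack}

Let $(G,X)$ and $N$ be as in \ref{sss:data}, and let $K^0$ be a level as there. Let $K_N\subset G(\Q_N)$ be any subgroup which contains $K_N^0$ as a normal subgroup. Admissibility depends on $\eta$ only through the tensors $\eta(s)$. So it makes sense to define $\M_K$ as the stack, for the \'etale topology, of admissible triples $(A,\lambda,\eta)$ in which $\eta$ is a $K_N$-orbit which \'etale locally comes from a $K_N^0$-orbit. By Theorem \ref{thm:main},
\[\M_K=\big[\M_{K^0}/(K_N/K_N^0)\big]=\Big[\Big(\coprod_\xi\ES_{K^0}(G_\xi,X_\xi)\Big)\Big/(K_N/K_N^0)\Big],\]
where the discrete group $K_N/K_N^0$ acts by Hecke operators.

\subsection{Enlarging the center}

\subsubsection{}\label{sss:abelian} Let $(H,Y)$ be a datum of abelian type, and assume that $H$ extends to a reductive group over $\Z_{(p)}$. Let $U=H(\Z_p)U^p$ with $U^p$ sufficiently small. Fix a connected component $Y^+$ of $Y$. We recall the following from the construction of $\ES_U(H,Y)$ in \cite[\S3.4]{Ki10}; see also \cite[\S1.2]{SZ}.

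There is a datum $(G_1,X_1)$ of Hodge type, with $G_1$ reductive over $\Z_{(p)}$, and a central isogeny $G_1^\der\to H^\der$ over $\Z_{(p)}$ which identifies the adjoint data. We may assume that $Y^+$ is a component of $X_1$. For any such datum, and any small enough level, the natural covering map between the neutral components of the two complex Shimura varieties extends to a finite \'etale map between the neutral components of the canonical models over $W$.

The group $H(\A_f^p)$ acts transitively on the geometric components of the tower of level $H(\Z_p)$. After conjugating $U^p$, it is therefore enough to consider the neutral component $\ES_U(H,Y)^+$ over $W$. Its complex fiber is $\Gamma\backslash Y^+$, where
\[\Gamma\subset H^\ad(\Z_{(p)})\cap H^\ad(\R)^+\]
is the image of $H(\Q)_+\cap U$. The group $\Gamma$ is arithmetic, hence finitely generated.

\begin{proposition}\label{prop:center}
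There is a datum $(G,X)$ of Hodge type containing $(G_1,X_1)$, with $G$ reductive over $\Z_{(p)}$ and $G^\der=G_1^\der$, such that $\Gamma$ is contained in the image of $G(\Z_{(p)})\to H^\ad(\Z_{(p)})$.
\end{proposition}

\begin{proof}
Let $Z$ be the center of $G_1^\der$. It is a finite group scheme of multiplicative type over $\Z_{(p)}$. Over $\R$ it lies in a compact maximal torus, so complex conjugation acts as $-1$ on its character group. Thus $Z$ is split by a Galois CM field $F_0$ which is unramified at $p$. Write the character group as a quotient of a free module over $\Z[\mathrm{Gal}(F_0/\Q)]/(1+c)$, where $c$ is complex conjugation. This embeds $Z$ in a torus $T_0$ over $\Z_{(p)}$ with $T_0(\R)$ compact.

Let $\gamma_1,\dots,\gamma_m$ generate $\Gamma$. The fiber of $G_1^\der\to H^\ad$ over $\gamma_i$ is a $Z$-torsor over $\Z_{(p)}$. It has a real point, because $\gamma_i\in H^\ad(\R)^+$. Let $P_i$ be the induced $T_0$-torsor. It is smooth and geometrically connected, it has a real point, and it has a $\Z_p$-point by Lang's theorem. By the theorem of Moret-Bailly \cite[Th\'eor\`eme 1.3]{MB}, applied to $\prod_iP_i$, there is a totally real field $F$, in which $p$ splits completely, such that each $P_i$ has a point over $O_F\otimes\Z_{(p)}$. Put
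\[T=\Res_{O_F\otimes\Z_{(p)}/\Z_{(p)}}T_0,\qquad G=(G_1\times T)/Z,\]
with $Z$ embedded antidiagonally. Then $T$ is a torus with $T(\R)$ compact, $G$ is reductive over $\Z_{(p)}$, and $G^\der=G_1^\der$. The fiber of $G_1^\der\cdot T\to H^\ad$ over $\gamma_i$ is the $T$-torsor induced by $P_i$, which is trivial by the choice of $F$. So $\gamma_i$ lifts to $G(\Z_{(p)})$.

Let $X$ be the $G(\R)$-conjugacy class containing $X_1$. We check that $(G,X)$ is of Hodge type. Let $V_1$ be a faithful symplectic representation of $G_1$ giving a Hodge embedding, and consider the induced representation
\[\mathrm{Ind}_{G_1}^GV_1=(V_1\otimes O(T_\Q))^Z.\]
As a representation of $G_1$ it is contained in a sum of copies of $V_1$, and it surjects onto $V_1$. It is also a faithful module over the ring of functions on the torus $G/G_1$, compatibly with the action of $G$. So $G$ acts faithfully on it, and hence on some finite dimensional subrepresentation $V$. The Hodge structure on $V$ is of type $\{(-1,0),(0,-1)\}$. The weight homomorphism $w$ is that of $X_1$, so it is defined over $\Q$. Since $T(\R)$ is compact, conjugation by $h(i)$ is a Cartan involution of $(G/w(\mathbb G_m))_\R$. By \cite[Proposition 2.3.2]{De}, the space $V$ has a symplectic form for which $(G,X)\to(\GSp(V),S^\pm)$ is an embedding of Shimura data.
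\end{proof}

\subsection{The moduli interpretation}

\begin{theorem}\label{thm:abelian}
Let $(G,X)$ be as in Proposition \ref{prop:center}. There are an integer $N$ prime to $p$ and a subgroup $K_N\subset G(\Q_N)$ as in \ref{ss:stack}, compact modulo the center, such that a connected component of $\M_K\otimes W$ is a gerbe over $\ES_U(H,Y)^+$, banded by a subgroup of the center of $G(\Q)$.
\end{theorem}

\begin{proof}
Let $\widetilde\Gamma\subset G(\Z_{(p)})$ be generated by liftings of $\gamma_1,\dots,\gamma_m$. Choose the data of \ref{sss:data} with $p\nmid N$. We take $N$ so divisible that $\widetilde\Gamma\subset\cG(\Z[1/N])$ and that $\prod_{\ell\nmid N}\cG^\der(\Z_\ell)$ maps into $U$. Since $\Gamma$ is bounded in $G^\ad(\Q_N)$, there are arbitrarily small compact open subgroups $K_N^0$ normalized by $\widetilde\Gamma$.

Put $\Gamma^0=G(\Q)_+\cap K^0$. The rational points of $G/G^\der$ are discrete in its finite adelic points, and the center of $G^\der$ is finite. So if $K^0_N$ is small enough, then $\Gamma^0$ lies in $G^\der(\Q)$ and maps isomorphically onto a normal subgroup of finite index in $\Gamma$. By \ref{sss:abelian} we have a finite \'etale map
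\[\ES_{K^0}(G,X)^+\longrightarrow\ES_U(H,Y)^+\]
over $W$, which extends $\Gamma^0\backslash Y^+\to\Gamma\backslash Y^+$. It is Galois with group $\Gamma/\Gamma^0$.

Now take $K_N=\widetilde\Gamma K_N^0$. Then $K_N/K_N^0=\widetilde\Gamma\Gamma^0/\Gamma^0$. Let $\gamma\in\widetilde\Gamma$, and let $\gamma_N$ be its image in $G(\Q_N)$. As $\gamma$ is integral outside $N$, the Hecke operator $\gamma_N$ takes a complex point $[h,1]$ with $h\in Y^+$ to $[h,\gamma_N]=[\gamma^{-1}h,1]$. So $K_N/K_N^0$ preserves $\ES_{K^0}(G,X)^+$, and acts on it through the quotient $\Gamma/\Gamma^0$. The kernel of this quotient map is identified with the intersection of $\widetilde\Gamma\Gamma^0$ with the center of $G(\Q)$. By \ref{ss:stack},
\[\big[\ES_{K^0}(G,X)^+/(K_N/K_N^0)\big]\]
is a connected component of $\M_K\otimes W$. It is a gerbe over $\ES_U(H,Y)^+$ banded by that kernel.
\end{proof}

\section{Stratifications and examples}

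\subsection{The strata}

We return to the notation of \ref{sss:data} and fix $R\to\F$. A point of $\M_K(\F)$ determines, by (M2), an element $b$ up to $\cG(W)$-$\sigma$-conjugacy. By Corollary \ref{cor:alg}, this is the invariant of the point of $\ES(\F)$ which is used in \cite{SZ}, up to the normalization by $\sigma$. The central leaves are the fibers of this invariant. The Newton strata and the Ekedahl--Oort strata are the fibers of its class in $B(G,\mu)$ and of the associated $G$-zip.

For $[b]\in B(G_{\Q_p})$, let $P_b$ be the set of pairs $(A,z)$, up to quasi-isogeny, where $A$ is an abelian variety over $\F$ and $z$ is a family of algebraic tensors, such that $z_0$ is attached to a polarization and
\[(V^pA,z)\cong(V\otimes\A_f^p,s),\qquad(\D(A)[1/p],z_\cris,\varphi)\cong(V_L^\vee,s,b\sigma).\]
Here $V^pA$ is the rational adelic Tate module away from $p$, and $\varphi$ is the Frobenius. For $\phi=(A,z)$ let $I_\phi$ be the stabilizer of $z$ in the group of self-quasi-isogenies of $A$. A choice of the two isomorphisms embeds $I_\phi(\Q)$ in $J_b(\Q_p)\times G(\A_f^p)$. Put
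\[X_{\sigma\mu}(b)=\{g\in G(L)/\cG(W)\mid g^{-1}b\sigma(g)\in\cG(W)\,\sigma(\mu)(p)\,\cG(W)\}.\]

\begin{theorem}\label{thm:strata}
For $[b]\in B(G,\mu)$, the Newton stratum $\ES^b$ satisfies
\[\ES^b(\F)=\coprod_{\phi\in P_b}I_\phi(\Q)\backslash\big(X_{\sigma\mu}(b)\times G(\A_f^p)/K^p\big).\]
The central leaf and the Ekedahl--Oort stratum of the point $(g,g^p)$ are those attached to $g^{-1}b\sigma(g)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:points} we have to classify admissible triples over $\F$. Such a triple determines a class $\phi\in P_b$. Given $\phi$, the data in the triple are a Dieudonn\'e lattice of type $\mu$, a lattice as in (M2) at each $\ell\nmid Np$, and the level structure $\eta$. The first is an element of $X_{\sigma\mu}(b)$, and the others together form an element of $G(\A_f^p)/K^p$. All these lattices are self-dual up to a scalar. Hence the line of polarizations given by $z_0$ contains a unique class $\lambda$ as in \ref{sss:triples}. Two choices give isomorphic triples exactly when they differ by an element of $I_\phi(\Q)$. The Frobenius of the lattice $gV_W^\vee$ is $g^{-1}b\sigma(g)\sigma$, which gives the last assertion.
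\end{proof}

The definition of $P_b$ and $I_\phi$ mentions neither $X$ nor the rational structure of $(V,s)$. This completes the proof of Theorem \ref{C}, and it has the following consequence.

\begin{corollary}
Let $(G,X)$ and $(G',X')$ be two data as in \ref{sss:data}, with an isomorphism $(V,s)\otimes\A_f\cong(V',s')\otimes\A_f$. Let $\ES$ and $\ES'$ be the associated unions of integral models, and fix homomorphisms from their base rings to $\F$. For $[b]\in B(G,\mu)\cap B(G',\mu')$, the same abelian varieties with algebraic tensors occur, up to quasi-isogeny, in $\ES^b(\F)$ and in $\ES'^{\,b}(\F)$.
\end{corollary}

This is the form taken on isogeny classes by the exotic Hecke correspondences of Xiao and Zhu \cite{XZ}.

\subsection{Examples}

\begin{example}
Let $M$ be a quadratic space over $\Q$ of signature $(n,2)$, let $G=\mathrm{GSpin}(M)$, and let $V$ be the Clifford algebra of $M$. One can take for $s$ the tensor $s_0$, the right multiplications, the grading, and the projector of $\End(V)$ onto $M$ (\cite[\S1]{MP}). By Theorem \ref{thm:points}, a point of the special fiber is a polarized abelian variety $A$ with a level structure, a graded Clifford action, and an \emph{algebraic} idempotent on $h_1(A)\otimes h_1(A)^\vee$, all of the prescribed local types. No Kuga--Satake construction in characteristic zero has to be assumed. For $H=\mathrm{SO}(M)$, Theorem \ref{thm:abelian} applies with $G_1=\mathrm{GSpin}(M)$.
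\end{example}

\begin{example}
Let $D$ be a quaternion algebra over a totally real field which is split at some, but not all, real places. The Shimura variety of $D^\times$ is not of Hodge type, and its weight is not defined over $\Q$. By Theorem \ref{thm:abelian}, at each odd prime of good reduction its geometric components are nevertheless coarse moduli spaces of polarized abelian schemes with algebraic tensors.
\end{example}

\end{document}
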